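\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Zig}{\mathrm{Zig}}

\title{Meromorphic integrability near an algebraic curve\\ without Diophantine condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a rational vector field and $\Gamma$ an algebraic solution whose first normal variational equation is Fuchsian, with virtually diagonal and non-resonant monodromy. Under a Diophantine condition on this monodromy, Combot proved that $X$ is meromorphically integrable on a finite covering of a neighbourhood of $\Gamma$ if and only if all the variational equations have virtually Abelian Galois groups. We remove the Diophantine condition. If the coefficients are algebraic numbers, the equivalence holds as it stands. For complex coefficients, the Galoisian conditions are equivalent to the integrability of one, or of almost every, conjugate of $X$ by an automorphism of $\C$, but not of every conjugate. For $X$ itself, only the resonances of codimension one in the space of conjugates matter. In dimension two we deduce a necessary and sufficient condition for integrability with arbitrary complex coefficients.
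\end{abstract}

\section{Integrability}

Throughout, $X$ is a rational vector field on a smooth complex projective variety $\mathcal V$ of dimension $n=d+1\geq 2$, and $\bar\Gamma$ is an irreducible algebraic curve tangent to $X$. We denote by $\Gamma$ the set, assumed non-empty, of points of $\bar\Gamma$ where $X$ is holomorphic and non-zero. This contains the setting of Combot \cite{Co}, where $X$ is meromorphic near $\bar\Gamma\subset\mathbb P^n$, because such a vector field is rational \cite{HM}.

\begin{defi}[See \cite{Bo,Co}]
The vector field $X$ is $(l,n-l)$ integrable near $\Gamma$ if, on a finite covering of a neighbourhood of $\Gamma$, there are meromorphic vector fields $Y_1,\dots,Y_{l-1}$ and meromorphic functions $F_1,\dots,F_{n-l}$ such that
\begin{itemize}
\item $X,Y_1,\dots,Y_{l-1}$ commute and are generically independent,
\item the $F_j$ are functionally independent and are annihilated by these $l$ vector fields.
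\end{itemize}
It is integrable near $\Gamma$ if this holds for some $l$.
\end{defi}

The flow of $X$ transports along $\Gamma$ the $k$-jets of functions. This linear differential system is, up to duality, the variational equation $VE_k$ \cite{MRS,AZ}. The jets of local first integrals form a subsystem, the normal variational equation $NVE_k$. Galois groups are taken over $\C(\bar\Gamma)$. We write $\Gal^0$ for the identity component, $\Mon$ for the monodromy group, and $\Mon^0=\Mon\cap\Gal^0$. A system is Fuchsian if its singularities are regular. In that case $\Mon$ is Zariski dense in $\Gal$ \cite{PS}.

\begin{defi}
Let $I_N=\{k-e_j:\ k\in\mathbb N^d,\ 2\leq|k|\leq N,\ 1\leq j\leq d\}$, where $(e_j)$ is the canonical basis of $\Z^d$. Consider a group generated by matrices $\Lambda_i=\mathrm{diag}(\lambda_{i1},\dots,\lambda_{id})$, $1\leq i\leq p$, and put $\lambda_i^m=\prod_j\lambda_{ij}^{m_j}$ and $\epsilon_m=\max_i|\lambda_i^m-1|$. The group is
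\begin{itemize}
\item non-resonant if $\epsilon_m\neq0$ for all $m\in\bigcup_N I_N$,
\item Diophantine if $\sum_{\nu\geq1}2^{-\nu}\log^+\max\{\epsilon_m^{-1}:\ m\in I_{2^\nu},\ \epsilon_m\neq0\}<\infty$.
\end{itemize}
\end{defi}

Ayoul and Zung \cite{AZ}, after Morales, Ramis and Sim\'o \cite{MRS}, showed that integrability forces the Galois groups to be virtually Abelian. Our starting point is the following converse.

\begin{thm*}[Combot {\cite[Theorem 1]{Co}}]
Suppose that $NVE_1$ is Fuchsian and that $\Mon^0(NVE_1)$ is diagonal, non-resonant and Diophantine. Then $X$ is integrable near $\Gamma$ if and only if every $\Gal(VE_k)$ is virtually Abelian.
\end{thm*}

The $\lambda_{ij}$ are exponentials of periods of Abelian integrals, so the Diophantine hypothesis is of a transcendental nature. The Galoisian conditions, on the contrary, are preserved when an automorphism of the field $\C$ is applied to the coefficients.

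\begin{defi}
Let $a_0$ be the list of the coefficients of $X$ and of equations for $\mathcal V$ and $\bar\Gamma$, and let $T$ be the smallest algebraic variety defined over $\Qb$ that contains $a_0$. A point of $T$ is generic if it lies in no proper subvariety defined over $\Qb$. The generic points are the $a=\sigma(a_0)$ with $\sigma\in\mathrm{Aut}(\C/\Qb)$, and the corresponding pairs $(X_a,\Gamma_a)$ are the conjugates of $(X,\Gamma)$.
\end{defi}

Generic points are smooth and have full Lebesgue measure in $T$, so we can speak of almost every conjugate. If the coefficients are algebraic, $T$ is a point and $X$ is its only conjugate. Our first result is the following.

\begin{thm}\label{main1}
Suppose that $NVE_1$ is Fuchsian and that $\Mon^0(NVE_1)$ is diagonal and non-resonant. The following are equivalent.
\begin{itemize}
\item[(i)] Every $\Gal(VE_k)$ is virtually Abelian.
\item[(ii)] Almost every conjugate $X_a$ is $(l,n-l)$ integrable near $\Gamma_a$, with $l=\dim\Gal(NVE_1)+1$.
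\item[(iii)] Some conjugate $X_a$ is integrable near $\Gamma_a$.
\end{itemize}
In particular, if the coefficients are algebraic numbers, $X$ is integrable near $\Gamma$ if and only if every $\Gal(VE_k)$ is virtually Abelian.
\end{thm}

One cannot replace ``almost every'' by ``every'' (Example 1), and one cannot allow Jordan blocks, even with algebraic coefficients (Example 2).

We next look at a given conjugate. As in \cite[Theorem 2 and Proposition 3]{Co}, resonances can be admitted under the condition
\begin{equation}\tag{G}
\text{for all }k,\quad \Gal^0(VE_k)\text{ is Abelian and }\Gal^0(NVE_k)\text{ is a torus.}
\end{equation}
In the situation of Theorem \ref{main1}, (G) is equivalent to (i). We will see in section 2.3 that the eigenvalues $\lambda_{ij}$ of generators of $\Mon^0(NVE_1)$ extend holomorphically to a small ball $B$ centred at $a_0$, in a chart of $T$.

\begin{defi}
Let $R_m=\{a\in B:\ \lambda_i(a)^m=1\text{ for all }i\}$. A resonant hypersurface of order at most $N$ is an irreducible component of codimension exactly one of some $R_m$, $m\in I_N$. We denote by $\delta(N)$ the minimum of $1$ and of the distances from $a_0$ to these hypersurfaces.
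\end{defi}

\begin{thm}\label{main2}
Suppose (G). The equation $NVE_1$ need not be Fuchsian. If
\begin{equation}\tag{B}
\sum_{\nu\geq1}2^{-\nu}\log\frac1{\delta(2^\nu)}<\infty,
\end{equation}
then $X$ is $(l,n-l)$ integrable near $\Gamma$, where $l-1$ is the dimension of the Zariski closure of $\Mon(NVE_1)$. Condition (B) holds for almost every conjugate. It holds for $X$ itself in each of the following cases.
\begin{itemize}
\item[(a)] $NVE_1$ is Fuchsian and $\Mon^0(NVE_1)$ is Diophantine.
\item[(b)] The curve $\bar\Gamma$ and the equation $NVE_1$ are defined over $\Qb$.
\item[(c)] The $2d$ exponents of $NVE_1$ at two regular singular points are algebraically independent.
\end{itemize}
\end{thm}

Case (a) is Combot's. In case (c) the monodromy can be arbitrarily close to resonance: for instance, $Z'=(\alpha/s+\beta/(s-1))Z$ satisfies (c) but not (a) for a residual set of $(\alpha,\beta)\in\mathbb R^2$.

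In dimension two, non-resonance means that $\Mon(NVE_1)$ is infinite, and no arithmetic hypothesis is needed. The flow along a small loop around a puncture $P$ of $\Gamma$ defines a germ of diffeomorphism $g_P$ of $(\C^2,0)$, see section 2.1.

\begin{thm}\label{main3}
Let $n=2$. Suppose that $NVE_1$ is Fuchsian with infinite monodromy, and let $\alpha_1,\dots,\alpha_r$ be its exponents at the punctures of $\Gamma$.
\begin{enumerate}
\item $X$ is integrable near $\Gamma$ if and only if every $\Gal(VE_k)$ is virtually Abelian and $g_P$ is holomorphically linearisable at each puncture whose exponent is not rational.
\item The condition on the $g_P$ can be omitted, unless $\Q(\alpha_1,\dots,\alpha_r)$ is a subfield of $\mathbb R$ isomorphic to $\Q(x)$ or to the function field of an elliptic curve of positive rank over $\Q$.
\end{enumerate}
\end{thm}

The reduction to a group of commuting germs comes from \cite{Co}, where convergence is then obtained from a theorem of Stolovitch \cite{St}; see also Moser \cite{Mo} and Raissy \cite{Ra}. We use instead a Newton scheme in the manner of R\"ussmann \cite{Ru}, run on shrinking balls of $T$. On such balls, division by a small divisor is controlled by the maximum principle and by the lower bounds of Philippon and Waldschmidt \cite{PW} at a few algebraic points. It is a classical remark that Baker's theorem makes algebraic multipliers Diophantine, and complex parameters have been used in small divisor problems before, for instance by P\'erez-Marco \cite{PM}. Theorem \ref{main3} also uses relative Manin--Mumford theorems, combined as in the work of Masser and Zannier \cite{MZ} on elementary integration.

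The article is organised as follows.
\begin{itemize}
\item Section 2 reduces the problem to a holomorphic family of commuting germs.
\item Section 3 contains the estimates on small divisors.
\item Section 4 proves convergence, and then Theorems \ref{main1} and \ref{main2}.
\item Section 5 proves Theorem \ref{main3} and gives the counterexamples.
\end{itemize}

\section{The Ziglin group}

\subsection{Definitions}

Fix $x_0\in\Gamma$ and coordinates $(q,t)\in\C^d\times\C$ centred at $x_0$ in which $X=\partial_t$. A loop $\gamma$ in $\Gamma$ based at $x_0$ is traced by the solution through $x_0$ along a path in complex time. The flow along this time path is a germ of diffeomorphism which fixes $x_0$ and preserves $X$. Hence it has the form
$$g_\gamma(q,t)=(f_\gamma(q),\,t+\tau_\gamma(q)),\qquad f_\gamma(0)=0,\quad\tau_\gamma(0)=0.$$
These germs form a group $\Zig$. It is the Ziglin group of \cite{Co}, except that we keep the time component. The $k$-jets of the $g_\gamma$ and of the $f_\gamma$ form $\Mon(VE_k)$ and $\Mon(NVE_k)$.

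\begin{lem}\label{germ}
$X$ is $(l,n-l)$ integrable near $\Gamma$ if and only if there are meromorphic germs $Y_j,F_j$ at $x_0$ as in Definition 1 which are invariant under a subgroup of finite index of $\Zig$.
\end{lem}

\begin{proof}
The $Y_j,F_j$ are invariant under the flow. So they can be continued along any path of $\Gamma$, and continuation along a loop $\gamma$ is the action of $g_\gamma$. This gives necessity. Conversely, invariant germs become single valued along a finite covering of $\Gamma$, and this covering extends to a tubular neighbourhood. We obtain sections of the sheaves of meromorphic functions and vector fields along a closed subset of a manifold. They extend to a neighbourhood of that subset, and the relations of Definition 1 persist by analytic continuation.
\end{proof}

\subsection{Galoisian conditions}

Let $\Sigma$ be the smooth projective curve whose function field is the algebraic closure of $\C(\bar\Gamma)$ in the Picard--Vessiot field of $NVE_1$. It is unramified over $\Gamma$, and the Galois group of $NVE_1$ over $\C(\Sigma)$ is $\Gal^0(NVE_1)$. The loops which lift to loops of $\Sigma$ define a subgroup $\Zig^0$ of finite index in $\Zig$. The first part of the next lemma is essentially \cite[Corollary 1]{Co}.

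\begin{lem}\label{galois}
\begin{enumerate}
\item If $\Gal^0(NVE_1)$ is diagonal, $\Mon^0(NVE_1)$ is non-resonant and every $\Gal^0(VE_k)$ is Abelian, then (G) holds.
\item If (G) holds, then $\Zig^0$ is Abelian, and all the jets of $f_\gamma$ are semisimple for $g_\gamma\in\Zig^0$.
\item If $NVE_1$ is Fuchsian, so is every $VE_k$. If moreover $X$ is integrable near $\Gamma$, then every $\Gal(VE_k)$ is virtually Abelian.
\end{enumerate}
\end{lem}

\begin{proof}
The flow respects the product of jets, so the Galois groups are algebraic groups of jets of diffeomorphisms. The morphisms $\Gal(VE_k)\to\Gal(NVE_k)\to\Gal(NVE_1)$ are onto. The elements of $\Gal(VE_k)$ fix the vector $X(x_0)$, so the two maps to $\Gal(NVE_1)$ have unipotent kernels. These kernels are connected. Hence $\Gal^0(VE_k)$ and $\Gal^0(NVE_k)$ are the full preimages of $\Gal^0(NVE_1)$, and they contain the jets coming from $\Zig^0$. This proves 2.

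For 1, the Abelian group $\Gal^0(NVE_k)$ is the product of a torus, which maps onto $\Gal^0(NVE_1)$, and of a unipotent group $U$, which is tangent to the identity. In coordinates where the torus is linear and diagonal, the non-linear terms of an element of $U$ are resonant. Thus $U$ is trivial.

For 3, Fuchsian systems are stable under duals, symmetric powers and extensions, and $VE_k$ is obtained from $NVE_1$ and the trivial equation by these operations. Suppose that $X$ is integrable near a finite covering $\tilde\Gamma$ of $\Gamma$. By \cite[Theorem 1]{AZ}, the Galois group of $VE_k$ over the field of meromorphic functions on $\tilde\Gamma$ is virtually Abelian. It contains a subgroup of finite index of $\Mon(VE_k)$. So $\Mon(VE_k)$ is virtually Abelian, and so is its Zariski closure $\Gal(VE_k)$.
\end{proof}

An automorphism of $\C$ carries a Picard--Vessiot extension to a Picard--Vessiot extension of the conjugate equation. So conjugation preserves (G), virtual Abelianity and the dimensions of the Galois groups. It also preserves the Fuchsian property and the construction of $\Sigma$.

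\subsection{Gauge reduction with parameters}

From now on, and until the proof of Theorem \ref{main1}, we assume (G). Since $\Gal^0(NVE_1)$ is a torus, a gauge transformation over $\C(\Sigma)$ brings $NVE_1$ to the form
$$dZ_j=\omega_jZ_j,\qquad j=1,\dots,d,$$
where the $\omega_j$ are rational $1$-forms on $\Sigma$. Galois groups commute with extensions of algebraically closed fields of constants \cite[1.3.2]{Ka}. So $\Sigma$, the gauge transformation and the $\omega_j$ can be defined over the algebraic closure $K$ of $\Qb(a_0)$. Let $\Sigma^*$ be the part of $\Sigma$ above $\Gamma$, deprived of the poles of the $\omega_j$ and of the singular points of the gauge transformation. Choose a point of $\Sigma^*(K)$, take its image as $x_0$, and choose loops $\gamma_1,\dots,\gamma_p$ generating $\pi_1(\Sigma^*)$.

These algebraic data are defined over a finite extension of $\Qb(a_0)$. They therefore spread out to a family over a smooth irreducible variety $T'$, defined over $\Qb$ and \'etale over $T$. After shrinking $T'$, the curves $\Sigma_a$ are smooth and the deleted points form disjoint sections. We identify a small ball $B\subset T$ centred at $a_0$ with its lift to $T'$. Generic points and algebraic points are both dense in $B$. The family $\Sigma_a^*$ is topologically trivial near $\bar B$, so the loops can be followed, and the periods
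$$\theta_{ij}(a)=\frac1{2\pi\ii}\int_{\gamma_i}\omega_{j,a},\qquad \lambda_{ij}=e^{2\pi\ii\,\theta_{ij}},$$
are holomorphic near $\bar B$. We write $m\cdot\theta_i=\sum_jm_j\theta_{ij}$.

Choose the coordinates $(q,t)$ holomorphically in $a$, with $q_j$ equal to $Z_j$ at first order. The loops $\gamma_i$ then give germs
$$g_i=(f_i(a,q),\,t+\tau_i(a,q)),\qquad f_i(a,q)=\Lambda_i(a)q+O(q^2),$$
holomorphic near $\bar B\times\{0\}$. For generic $a$ they generate the group $\Zig^0$ of the conjugate $X_a$. By Lemma \ref{galois}, the jets of $f_i(a,\cdot)$ are semisimple for generic $a$, and the $g_i$ commute for generic $a$, hence for all $a\in B$.

\section{Small divisors}

The letters $c,C$ denote positive constants which depend only on the family, and $B'$ is the closed ball concentric to $B$ of half its radius. If $T$ is a point, all balls are reduced to that point.

\subsection{Lower bounds for periods}

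We use the following form of the estimate for linear forms in logarithms on commutative algebraic groups.

\begin{thm*}[Philippon--Waldschmidt \cite{PW}]
Let $G$ be a connected commutative algebraic group over $\Qb$, let $u\in\mathrm{Lie}\,G(\C)$ satisfy $\exp_G u\in G(\Qb)$, and let $\eta_0,\dots,\eta_d$ be linear forms on $\mathrm{Lie}\,G$ defined over $\Qb$. There are $C,\kappa>0$ such that, for all $H\geq3$ and all integers $m_j$ with $|m_j|\leq H$, the number $\sum m_j\eta_j(u)$ is either zero or of modulus at least $\exp(-C\log^\kappa H)$.
\end{thm*}

Let $\Theta$ be the vector space of functions on $B$ spanned by $1$ and the $\theta_{ij}$. It has finite dimension and algebraic points are dense. So there is a finite set $S\subset B$ of algebraic points such that $\|\phi\|=\max_S|\phi|$ is a norm on $\Theta$.

\begin{lem}\label{period}
There is a function $\mu(x)=\exp(C\log^\kappa(3x))$ such that, for $m\in\Z^d\setminus\{0\}$ and $m_0\in\Z$, the function $\phi=m\cdot\theta_i-m_0$ either vanishes identically or satisfies $\|\phi\|\geq1/\mu(|m|)$.
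\end{lem}

\begin{proof}
We may assume $|m_0|\leq C|m|$, since otherwise $\|\phi\|\geq1$. Let $a\in S$. The curve $\Sigma_a$ and the forms $\omega_{j,a}$ are defined over $\Qb$. Let $J$ be the generalised Jacobian of $\Sigma_a$ for a modulus, supported outside $\Sigma_a^*$, which bounds the poles of these forms. They are the pull-backs by the Abel--Jacobi map of invariant forms $\eta_j$ on $J$, defined over $\Qb$ \cite[Chapter V]{Se}. The image of $\gamma_i$ in $J(\C)$ defines a period $u_i\in\ker\exp_J$, and
$$2\pi\ii\,\phi(a)=\sum_{j=1}^dm_j\eta_j(u_i)-2\pi\ii\,m_0 .$$
We apply the theorem to $G=J\times\mathbb G_m$ and $u=(u_i,2\pi\ii)$. There are finitely many pairs $(a,i)$, and a non-zero $\phi$ is non-zero at some point of $S$.
\end{proof}

When $T$ is a point, Lemma \ref{period} says that $\Mon^0(NVE_1)$ is Diophantine. In general it gives no lower bound at $a_0$, and we need a way to use it on small balls.

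\subsection{Division}

\begin{lem}\label{weier}
Suppose $\dim T\geq1$. There are $A\geq1$ and $\rho_*\in(0,1)$ such that the following holds for all $\phi\in\Theta\setminus\{0\}$ and $0<\rho\leq\rho_*$.
\begin{enumerate}
\item Every $b\in B'$ is the centre of a complex disc of radius less than $\rho$, contained in $B$, on whose boundary $|\phi|\geq c\rho^A\|\phi\|$.
\item The points of $B'$ at distance at most $\rho$ from a zero of $\phi$ form a set of volume at most $C\rho^{1/A}$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalise $\|\phi\|=1$. Given $(\phi_0,b_0)$ with $b_0\in B'$, choose unitary coordinates $a=(a',z)$ such that $\phi_0$ does not vanish identically on the $z$-line through $b_0$. The Weierstrass preparation theorem, applied to the function $(\phi,a)\mapsto\phi(a)$ on $\Theta\times B$, gives a neighbourhood of $(\phi_0,b_0)$ on which
$$|\phi(a)|\geq c\prod_{\iota=1}^{A'}|z-z_\iota(\phi,a')|.$$
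Finitely many such neighbourhoods cover the compact set $\{\|\phi\|=1\}\times B'$. Let $A\geq 1$ bound the integers $A'$, and let $\rho_*$ be smaller than a Lebesgue number of this cover.

For 1, take the disc in the $z$-direction. Its radius can be chosen in $(0,\rho)$ at distance at least $\rho/(2A+2)$ from each of the numbers $|z_\iota-z(b)|$. For 2, the functions $\phi$ are uniformly Lipschitz, so $|\phi|\leq C\rho$ on the set considered. If $\rho_*$ is small, one of the factors $|z-z_\iota|$ is then at most $C\rho^{1/A}$, and we conclude by Fubini's theorem.
\end{proof}

\begin{prop}\label{division}
There is $c_1>0$ with the following property. If $m\in\Z^d$, $R_m\neq B$, $b\in B'$ and $0<\rho\leq c_1/|m|$, then every holomorphic function $h$ on the ball $B(b,\rho)$ satisfies
$$|h(b)|\leq C\mu(|m|)\,\rho^{-A}\max_i\sup_{B(b,\rho)}|(\lambda_i^m-1)h|.$$
\end{prop}

\begin{proof}
As $R_m\neq B$, some $m\cdot\theta_i$ is not a constant integer. Let $m_0$ be an integer nearest to $\mathrm{Re}(m\cdot\theta_i(b))$, and put $\phi=m\cdot\theta_i-m_0\neq0$. If $c_1\leq\rho_*$ is small, then $|\mathrm{Re}\,\phi|\leq3/4$ on $B(b,\rho)$, and so $|\lambda_i^m-1|\geq c\min(1,|\phi|)$ on this ball. By Lemmas \ref{period} and \ref{weier}, $|\lambda_i^m-1|\geq c\rho^A/\mu(|m|)$ on the boundary of a disc centred at $b$. We apply the maximum principle to $h$ on this disc. If $T$ is a point, we take $A=1$ and Lemma \ref{period} suffices.
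\end{proof}

\section{Convergence}

\subsection{The cohomological equation}

Assume (B). Put $\rho_\nu=c_2\,2^{-\nu}\delta(2^{\nu+1})$ and $B_\nu=B(a_0,\rho_\nu)$ for $\nu\geq0$. Here $c_2\leq\min(1,c_1/2)$ is small enough to have $B_0\subset B'$. Then $\rho_{\nu+1}\leq\rho_\nu/2$, and $B_\nu$ meets no resonant hypersurface of order at most $2^{\nu+1}$.

\begin{lem}\label{cohom}
There are numbers $M_\nu\geq1$ with $\sum2^{-\nu}\log M_\nu<\infty$ and the following property. Let $m\in I_{2^{\nu+1}}$ with $R_m\neq B$, and let $u_1,\dots,u_p$ be holomorphic on $B_\nu$ with
\begin{equation}\label{cocycle}
(\lambda_i^m-1)u_{i'}=(\lambda_{i'}^m-1)u_i\qquad\text{for all }i,i'.
\end{equation}
Then there is $h$ holomorphic on $B_\nu$ such that $(\lambda_i^m-1)h=u_i$ for all $i$, and
$$\sup_{B_{\nu+1}}|h|\leq M_\nu\max_i\sup_{B_\nu}|u_i|.$$
\end{lem}

\begin{proof}
By \eqref{cocycle}, the quotients $u_i/(\lambda_i^m-1)$ glue to a holomorphic function $h$ on $B_\nu\setminus R_m$. The set $R_m\cap B_\nu$ is empty or of codimension at least two, so $h$ extends to $B_\nu$ by Riemann's second extension theorem. For $b\in B_{\nu+1}$ we have $B(b,\rho_{\nu+1})\subset B_\nu$, and $\rho_{\nu+1}\leq c_1/|m|$ because $|m|\leq2^{\nu+2}$. Proposition \ref{division} gives the estimate with $M_\nu=C\mu(2^{\nu+2})\rho_{\nu+1}^{-A}$. The series converges by (B), since $\log\mu(2^{\nu+2})$ grows polynomially in $\nu$.
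\end{proof}

\subsection{Normal form of the Ziglin group}

Let $L=\{m\in\Z^d:\ \lambda_i(a_0)^m=1\text{ for all }i\}$.

\begin{prop}\label{normal}
Under (G) and (B), there are holomorphic coordinates $(y,z)$ at $x_0$ in which $X=\partial_z$ and the generators of $\Zig^0$ are
$$g_i(y,z)=(\Lambda_iy,\ z+\psi_i(y)),$$
where $\psi_i$ contains only monomials $y^k$ with $k\in L$.
\end{prop}

\begin{proof}
We use the maximum norm on $\C^d$ and denote by $\Delta_r$ the polydisc of radius $r$. We construct decreasing radii $r_\nu$ and holomorphic maps $\Phi_\nu:B_\nu\times\Delta_{r_\nu}\to\Delta_{r_0}$, tangent to the identity in $q$, such that, with $N=2^\nu$,
\begin{equation}\label{induction}
\Phi_\nu^{-1}\circ f_i\circ\Phi_\nu=\Lambda_i\circ(\id+v_i),\qquad v_i=O(q^{N+1}).
\end{equation}
This is an identity of germs in $q$. We require in addition that $v_i$ be holomorphic and bounded by $r_\nu$ on $B_\nu\times\Delta_{r_\nu}$. We start with $\Phi_0=\id$ and $r_0$ small, so that the $\tau_i$ are also bounded on $B_0\times\Delta_{r_0}$.

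\medskip\noindent\emph{The formal step.} Write $v_i=\sum v_{i,j,k}(a)q^ke_j$. For $N<|k|\leq2N$, the commutation of the $f_i$ says that the functions $u_i=v_{i,j,k}$ satisfy \eqref{cocycle} with $m=k-e_j$. If $R_m\neq B$, let $h_{j,k}$ be given by Lemma \ref{cohom}. Otherwise let $h_{j,k}=0$. Put
$$h=\sum_{j,\ N<|k|\leq2N}h_{j,k}\,q^ke_j,\qquad h^{(i)}=\Lambda_i^{-1}\circ h\circ\Lambda_i,\qquad\Phi_{\nu+1}=\Phi_\nu\circ(\id+h).$$
The new remainder $v_i'$ is given by
\begin{equation}\label{new}
\id+v_i'=(\id+h^{(i)})^{-1}\circ(\id+v_i)\circ(\id+h).
\end{equation}
Up to degree $2N$ it equals $v_i+h-h^{(i)}$, which is the sum of the monomials of $v_i$ with $R_m=B$. These commute with $\Lambda_i$. So $\Lambda_i\circ(\id+v_i')$ is a Jordan decomposition in the group of $2N$-jets. For generic $a$ this jet is semisimple, so these monomials vanish. By density they vanish for all $a$. Hence $v_i'=O(q^{2N+1})$, and $h^{(i)}-h$ is the truncation of $v_i$ at degree $2N$.

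\medskip\noindent\emph{The estimates.} Put $\varepsilon=2^{-\nu-3}$, define $\beta_\nu\in(0,1)$ by
$$2M_\nu(2N+1)^d\beta_\nu^N=\varepsilon,$$
and let $r=\beta_\nu r_\nu$. Cauchy's inequalities give $|v_{i,j,k}|\leq r_\nu^{1-|k|}$ on $B_\nu$, so each monomial of $v_i$ is bounded by $\beta_\nu^Nr$ on $\Delta_r$. By the Schwarz lemma, so is $v_i$ itself. There are at most $(2N+1)^d$ exponents $k$ with $|k|\leq2N$. Lemma \ref{cohom} and the description of $h^{(i)}-h$ therefore give
$$|h|,\ |h^{(i)}|,\ |v_i|\ \leq\ \varepsilon r\qquad\text{on }B_{\nu+1}\times\Delta_r.$$
For $y\in\Delta_{(1-3\varepsilon)r}$, the map $x\mapsto y-h^{(i)}(x)$ sends $\bar\Delta_{(1-2\varepsilon)r}$ into itself, and it is $\frac12$-Lipschitz there by Cauchy's inequalities. So $(\id+h^{(i)})^{-1}$ is holomorphic on $B_{\nu+1}\times\Delta_{(1-3\varepsilon)r}$ and moves points by at most $\varepsilon r$. Let $r_{\nu+1}=(1-5\varepsilon)r$. Then \eqref{new} is defined on $B_{\nu+1}\times\Delta_{r_{\nu+1}}$, where $|v_i'|\leq3\varepsilon r\leq r_{\nu+1}$. Also $\id+h$ sends $\Delta_{r_{\nu+1}}$ into $\Delta_{r_\nu}$. This completes the induction.

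Since $\sum2^{-\nu}\log M_\nu<\infty$, we have $\prod\beta_\nu>0$, and $r_\nu$ tends to some $r_\infty>0$. The maps $\Phi_\nu(a_0,\cdot)$ are uniformly bounded on $\Delta_{r_\infty}$, and their terms of degree at most $2^\nu$ do not change at later steps. So they converge to a holomorphic map $\Phi$ with $\Phi^{-1}\circ f_i\circ\Phi=\Lambda_i$ at $a=a_0$.

\medskip\noindent\emph{The time component.} The commutation of the $g_i$ gives
$$\tau_i\circ f_{i'}-\tau_i=\tau_{i'}\circ f_i-\tau_{i'}.$$
Let $k\in\mathbb N^d$ with $R_k\neq B$, and let $\nu\geq0$ be minimal with $|k|\leq2^\nu$. Then $k=(k+e_1)-e_1$ belongs to $I_{2^{\nu+1}}$. By \eqref{induction}, the coefficients $u_i$ of $q^k$ in $\tau_i\circ\Phi_\nu$ satisfy \eqref{cocycle} with $m=k$. They are bounded by $Cr_\infty^{-|k|}$ on $B_\nu$, and at $a_0$ they are the coefficients of $\tau_i\circ\Phi$. Lemma \ref{cohom} gives a number $w_k$ with
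$$(\lambda_i(a_0)^k-1)w_k=u_i(a_0),\qquad|w_k|\leq CM_\nu r_\infty^{-|k|}.$$
As $\log M_\nu=O(2^\nu)=O(|k|)$, the series $w(y)=\sum w_ky^k$ converges. Take $y=\Phi^{-1}(q)$ and $z=t-w(y)$. Then $\psi_i=\tau_i\circ\Phi-w\circ\Lambda_i+w$ contains only monomials with $R_k=B$, and these have $k\in L$.
\end{proof}

\subsection{End of the proofs of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
In the coordinates of Proposition \ref{normal}, consider the functions $y^m$, with $m$ in a basis of $L$, and the vector fields $\sum c_jy_j\partial_{y_j}$, with $(c_j)$ in a basis of $L^\perp\subset\C^d$. These fields annihilate the $y^m$ and the $\psi_i$. Hence the functions and the fields are invariant under $\Zig^0$, and together with $X=\partial_z$ they satisfy Definition 1 with $l-1=d-\mathrm{rank}\,L$. This number is the dimension of the Zariski closure of $\Mon(NVE_1)$, and Lemma \ref{germ} gives integrability.

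Let us show that (B) holds almost everywhere. If $m\in I_{2^\nu}$ and $R_m\neq B$, then $R_m$ is contained in the union of the zero sets of $O(2^\nu)$ non-zero functions $m\cdot\theta_i-m_0$. By Lemma \ref{weier}, the points of $B'$ at distance at most $\rho$ from a resonant hypersurface of order at most $2^\nu$ fill a volume $O(2^{n\nu}\rho^{1/A})$. For $\rho=2^{-A(n+1)\nu}$ these volumes are summable. By the Borel--Cantelli lemma, $\log(1/\delta(2^\nu))=O(\nu)$ at almost every point of $B'$. The construction can be centred at any generic point of $T$, and countably many of the balls obtained cover all generic points.

In case (a), suppose first that $a_0\in R_m$. Then $\exp\int\sum m_j\omega_j$ is single valued with moderate growth, so $\sum m_j\omega_j=dF/F$ with $F\in\C(\Sigma)$. Conjugating this identity shows that $R_m$ contains all generic points of $B$, so $R_m=B$. Thus $R_m\neq B$ implies $\epsilon_m\neq0$. Since the $\theta_{ij}$ are Lipschitz, the distance from $a_0$ to $R_m$ is then at least $c\min(1,\epsilon_m)/|m|$, and (B) follows from the Diophantine condition.

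In case (b), the conjugates all have the same $NVE_1$. So the $\lambda_{ij}$ are constant, and there is no resonant hypersurface.

In case (c), let $\alpha(a),\alpha'(a)\in\C^d$ be the residues of $(\omega_{1,a},\dots,\omega_{d,a})$ at points of $\Sigma_a$ above the two singular points. At $a_0$ they are non-zero integer multiples of the exponents, up to adding integers. So $(\alpha,\alpha'):T'\to\C^{2d}$ is dominant. It is then a submersion at the generic point $a_0$, and on $B$ if $B$ is small. On $R_m$, both $m\cdot\alpha$ and $m\cdot\alpha'$ are integers. Hence $R_m$ has codimension at least two for $m\neq0$, and again there is no resonant hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By density of the monodromy, $\Gal^0(NVE_1)$ is diagonal. So (i) implies (G) by Lemma \ref{galois}, and Theorem \ref{main2} gives (ii). Clearly (ii) implies (iii). Under (iii), Lemma \ref{galois} shows that the Galois groups of $X_a$ are virtually Abelian, and conjugating back gives (i).
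\end{proof}

\section{Dimension two and counterexamples}

\subsection{Resonant hypersurfaces in dimension two}

We need two finiteness theorems, for sections over a smooth irreducible complex algebraic curve $\mathcal C$.
\begin{itemize}
\item If a section of an Abelian scheme has Zariski dense multiples and infinitely many torsion values, then the relative dimension is at most one. This is \cite[Theorem 1.1]{GH} for curves; see also \cite{MZ}.
\item If a section of an extension of an elliptic scheme by $\mathbb G_a$ has infinitely many torsion values, then it lies in a proper algebraic subgroup of the generic fibre. This is due to Schmidt \cite{Sc}; for a constant group it follows from \cite{Hi}.
\end{itemize}
We denote by $E(\mathcal A)$ the universal vector extension of an Abelian scheme $\mathcal A$. Its fibres are analytically $H_1(\mathcal A_a,\C)/H_1(\mathcal A_a,\Z)$, and the projection to $\mathcal A$ is bijective on torsion points.

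\begin{lem}\label{torsion}
Let $\mathcal J$ be an Abelian scheme over $\mathcal C$. A section $\xi$ of $E(\mathcal J)$ with infinitely many torsion values is torsion.
\end{lem}

\begin{proof}
Replace $\xi$ by a multiple and shrink $\mathcal C$, so that the multiples of its projection $\bar\xi$ are Zariski dense in an Abelian subscheme $\mathcal A\subset\mathcal J$. By the first theorem, $\mathcal A$ has relative dimension at most one. The torsion values of $\xi$ lie in the closed subgroup $E(\mathcal A)$ of $E(\mathcal J)$, so $\xi$ is a section of $E(\mathcal A)$. If $\mathcal A=0$, we are done. Otherwise $E(\mathcal A)$ is a non-split extension of an elliptic scheme by $\mathbb G_a$, so the proper algebraic subgroups of its generic fibre have finite image in $\mathcal A$. The second theorem then makes $\bar\xi$ torsion, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}, part 2]
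Suppose that the Galois groups are virtually Abelian and that $\Q(\alpha_1,\dots,\alpha_r)$ is not one of the excluded fields. We prove that $X$ is integrable. Here $\Gal(NVE_1)=\C^*$, condition (G) holds, and $\Sigma$ is the normalisation of $\bar\Gamma$. There is a single form $\omega$, with simple poles. Its residues at the punctures are the exponents modulo $\Z$, and its other residues are integers. By Theorem \ref{main2}, it suffices to show that a small ball around $a_0$ meets no resonant hypersurface.

Let $\alpha(a)\in\C^r$ be the residues of $\omega_a$ at the punctures. On $R_m$ we have $m\alpha(a)\in\Z^r$. Let $Z$ be the smallest variety over $\Qb$ containing $\alpha(a_0)$. Suppose first that $\alpha(a_0)\notin\Q^r$.
\begin{itemize}
\item If $\alpha(a_0)\notin\mathbb R^r$, or if $Z\cap\Q^r$ is finite, a small ball meets no $R_m$, $m\geq1$.
\item If $\dim Z\geq2$, then $\alpha$ is a submersion to $Z$ near $a_0$, and there all the $R_m$ have codimension at least two.
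\item Otherwise $\alpha(a_0)$ is real and $Z$ is a curve with infinitely many rational points. Then $Z$ is defined over $\Q$, with function field $\Q(\alpha_1,\dots,\alpha_r)$. Its genus is at most one by Faltings' theorem \cite{Fa}. This is the excluded case.
\end{itemize}

Suppose now that $\alpha(a_0)\in\Q^r$, so that $\alpha$ is constant, and let $e$ be a common denominator. The form $e\omega_a$ has integer residues. Twisting by the divisor of residues turns $d-e\omega_a$ into a holomorphic connection on a line bundle over $\Sigma_a$. Such connections are classified by $E(\mathcal J)$, where $\mathcal J\to T'$ is the relative Jacobian \cite{MM}. We get an algebraic section $\xi$ of $E(\mathcal J)$, and $\xi(a)$ is torsion exactly when the monodromy at $a$ is finite. Thus $\xi(a_0)$ is not torsion, and $R_m$ lies in the algebraic set $\{m\xi=0\}$, which avoids $a_0$.

It remains to see that the sets $\{m\xi=0\}$, $m\geq1$, have only finitely many components of codimension one in all. Suppose not. A very general linear section of $T'$ of dimension one is an irreducible curve $\mathcal C$ which meets each of these hypersurfaces, avoids their pairwise intersections, and lies in no set $\{m\xi=0\}$. On $\mathcal C$ the section $\xi$ is not torsion but has infinitely many torsion values. This contradicts Lemma \ref{torsion}.
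\end{proof}

\subsection{Linearisation at singular points}

The next lemma, valid in any dimension, shows that integrability can force convergence.

\begin{lem}\label{rigid}
Suppose that in formal coordinates $(y,z)$ at $x_0$ we have $X=\partial_z$, and that $\Zig$ consists of maps $(y,z)\mapsto(Qy,z)$. Suppose that the Zariski closure $G$ of the matrices $Q$ is connected, Abelian, of dimension $d$, with an open orbit in $\C^d$. If $X$ is integrable near $\Gamma$, then $z$ converges. If moreover $d=1$, then $y$ converges.
\end{lem}

\begin{proof}
Let $E_1,\dots,E_d$ be the linear vector fields in $y$ given by a basis of $\mathrm{Lie}\,G$. With $X$ they form a $G$-invariant commuting frame over the field of fractions of $\C[[y,z]]$. For an element of this field, invariance under $Q$ is a set of polynomial conditions on $Q$. So a first integral of $X$ invariant under a subgroup of finite index of $\Zig$ is $G$-invariant. It is then annihilated by the whole frame, hence constant.

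Apply this to the germs of Lemma \ref{germ}. There is no $F_j$, so $l=n$, and the coefficients of the $Y_j$ in the frame are constants. Thus $X,Y_1,\dots,Y_d$ and $X,E_1,\dots,E_d$ span the same space over $\C$. So the $E_j$ are convergent meromorphic germs, and so are the elements of the dual coframe. This coframe contains $dz$, and also a non-zero constant multiple of $dy/y$ if $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}, part 1]
By Lemma \ref{galois}, either side of the equivalence implies that the Galois groups are virtually Abelian and that $\Zig=\Zig^0$ is Abelian.

Suppose that $X$ is integrable. The multipliers form an infinite, finitely generated group, so some $g\in\Zig$ has a multiplier $\lambda$ which is not a root of unity. Solving order by order, we find formal coordinates $y=y(q)$ and $z=t-w(q)$ in which $g=(\lambda y,z)$. Every element of $\Zig$ commutes with $g$, so it has the form $(\lambda'y,z)$. By Lemma \ref{rigid} these coordinates converge, and they linearise all the $g_P$.

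Conversely, if all the exponents are rational, $X$ is integrable by the proof of part 2. Otherwise some $g_P$ is equal to $(\lambda y,z)$ in holomorphic coordinates, where $\lambda$ is not a root of unity. The powers of $\lambda$ are Zariski dense in $\C^*$. So $X$ and the elements of $\Zig$, being invariant under $g_P$, are invariant under all the maps $(y,z)\mapsto(cy,z)$. Hence $Y=y\partial_y$ commutes with $X$ and is invariant under $\Zig$. The non-zero vector $X(x_0)$ is fixed by $g_P$, so $dz(X)\neq0$, and $X,Y$ are independent. We conclude by Lemma \ref{germ}.
\end{proof}

\subsection{Counterexamples}

Let $\zeta$ be the coordinate on $\C/\Pi$. Here $\Pi$ is either a lattice or $2\pi\ii\,\Z$; in the second case $s=e^\zeta$ identifies the quotient with $\C^*$ and $\partial_\zeta=s\partial_s$. Given a matrix $D$ and a rational function $u$ equal to $1$ on $\Gamma=\{q=0\}$, put
$$X_0=\partial_\zeta+(Dq)\cdot\partial_q,\qquad X=X_0/u.$$
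Suppose that $X_0W=u-1$, where $W$ is a formal series in $q$ without constant term, whose coefficients are holomorphic on $\C/\Pi$. Then $y=e^{-\zeta D}q$ and $z=\zeta+W$ are formal coordinates at $\zeta=0$, $q=0$, with $Xy=0$ and $Xz=1$. Following the flow for a time $\varpi\in\Pi$ shows that $\Zig$ consists of the maps $(e^{\varpi D}y,z)$. As $NVE_1$ is Fuchsian, all the groups $\Gal(VE_k)$ are Abelian. In the three examples below Lemma \ref{rigid} applies and $W$ diverges, so $X$ is not integrable near $\Gamma$.

\medskip\noindent
\textbf{Example 1}\\
Let $\alpha\in(0,1)$ be irrational with $\liminf_k\mathrm{dist}(k\alpha,\Z)^{1/k}=0$. On $\mathbb P^2$ take
$$X=(1-q)(1-sq)\,(s\partial_s-\alpha q\partial_q),\qquad W=\sum_{k\geq1}\ \sum_{j=0}^k\frac{s^jq^k}{j-k\alpha}.$$
Here $G=\C^*$. At $s=1$ the coefficient of $q^k$ has modulus at least $\mathrm{dist}(k\alpha,\Z)^{-1}-2k$, so $W$ diverges. Thus Theorem \ref{main1} does not hold for every conjugate, and the exception $\Q(x)$ in Theorem \ref{main3} does occur. The resonant hypersurfaces are the rational values of $\alpha$.

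\medskip\noindent
\textbf{Example 2}\\
Let $\alpha=1/\sqrt2$. On $\mathbb P^3$ take
$$X=(1-q_1)(1-sq_1)\,\big(s\partial_s-(\alpha q_1+q_2)\partial_{q_1}-\alpha q_2\partial_{q_2}\big).$$
The monodromy is generated by a Jordan block with non-resonant eigenvalues, and $G\simeq\C^*\times\C$. We have
$$W=\sum_{k\geq1}\ \sum_{j=0}^k\ \sum_{\iota=0}^k\frac{s^j\,(q_2\partial_{q_1})^\iota q_1^k}{(j-k\alpha)^{\iota+1}}.$$
At $s=1$ the coefficient of $q_2^k$ is $k!\sum_j(j-k\alpha)^{-k-1}$, which is at least $k!$ for odd $k$. So the diagonal hypothesis is needed even over $\Qb$.

\medskip\noindent
\textbf{Example 3}\\
Let $\alpha$ be as in Example 1 and $\Pi=\Z[\ii]$. On $\C/\Pi\times\mathbb P^2$ take
$$X=(1-q_1)(1-q_2)\,(\partial_\zeta+q_1\partial_{q_1}-\alpha q_2\partial_{q_2}),\qquad W=\sum_{k\in\mathbb N^2\setminus\{0\}}\frac{q^k}{k_1-\alpha k_2}.$$
Here $G=(\C^*)^2$ and $W$ diverges. The curve $\Gamma$ is compact and has no puncture. So Theorem \ref{main3} does not extend to all projective threefolds.

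\section{Conclusion}

For vector fields with algebraic coefficients, Combot's converse of the Ayoul--Zung theorem needs no small divisor condition, in any dimension and for a curve of any genus. Over $\C$, the Galoisian conditions characterise integrability up to conjugation, and a given conjugate can fail to be integrable only by being very close to resonances of codimension one.

Two questions are left open. We do not prove that (B) is optimal: Example 1 requires a stronger Liouville property than the failure of (B). In dimension two, our counterexample has cyclic monodromy. We do not know whether there is one whose monodromy has rank at least two. By Theorem \ref{main3}, its exponents would have to lie on a curve with infinitely many rational points, for instance a conic.

\end{document}
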